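# Almost every unbounded orbit escapes fast: Sixsmith's exponential sums and holonomic entire functions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f$ be a transcendental entire function, with Fatou, Julia and escaping sets $F(f)$, $J(f)$, $I(f)$ and maximum modulus $M(r)$. Fix $R_0$ with $M(r)>r$ for $r\ge R_0$, and put
$$A_{R_0}(f)=\{z:|f^k(z)|\ge M^k(R_0)\text{ for all }k\ge1\},\qquad A(f)=\bigcup_{l\ge0}f^{-l}(A_{R_0}(f)).$$
The set $A(f)$ is the fast escaping set. Throughout, $X=\mathbb C\setminus A(f)$, so that $f^{-1}(X)=X$. A *spider's web* is a connected set containing the boundaries of an increasing sequence of bounded simply connected domains that exhaust $\mathbb C$.

Let $\mathcal E_n$ be the family of functions
$$f(z)=\sum_{j=0}^{n-1}a_j\exp(\omega^jz),\qquad \omega=e^{2\pi i/n},\quad a_j\ne0 .$$
These functions are *holonomic*: they satisfy a non-trivial homogeneous linear differential equation with polynomial coefficients.

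### Previous results

- Extending McMullen [M], Sixsmith [S] proved that $J(f)\cap A(f)$ has positive area for $f\in\mathcal E_n$, $n\ge2$, and is a spider's web for $n\ge3$.
- Bergweiler and Chyzhykov [BCh] proved positive area for a class that includes all holonomic functions whose indicator is positive except at isolated points.
- Bergweiler [B] gave a criterion for the complement of $J(f)\cap A(f)$ to have finite *logarithmic* area near $\infty$. It applies to $\mathcal E_n$. It requires $|zf'/f|\ge|z|^{\rho/2+\varepsilon}$ on most of the plane, where $\rho$ is the order.
- Extending Hemke [H], Wolff [Wo] proved that this complement has finite area for $\sum Q_j\exp(b_jz^d+P_j)$, where $P_j,Q_j$ are polynomials, $\deg P_j<d$, and the $b_j$ surround $0$. She also treated some boundary cases. Her theorems require $d\ge3$, so they exclude $\mathcal E_n$.
- Bergweiler and Cui [BCu] constructed entire functions of every positive order whose escaping set has zero area. In some of their examples it is a spider's web.

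### New results

Our first theorem replaces "positive area" in Sixsmith's theorem by full area among all unbounded orbits, and finds the exact decay rate of the complement.

**Theorem A.** *Let $f\in\mathcal E_n$, $n\ge3$.*

*(a) We have $A(f)\subset J(f)$, and $X$ has finite area. Either $\operatorname{area}X=0$, or*
$$\operatorname{area}\{z\in X:|z|\ge r\}\asymp e^{-2r\cos(\pi/n)}\qquad(r\to\infty).$$

*(b) Almost every point either has a bounded orbit or lies in $J(f)\cap A(f)$. In particular, $I(f)\setminus A(f)$ has zero area.*

*(c) Every point of $F(f)$ has a bounded orbit, so $I(f)\subset J(f)$. The function $f$ has no Baker domains and no wandering domains.*

The second alternative in (a) occurs, for example, when $\sum|a_j|<1/e$, since the unit disc is then invariant. No assumption is made on the critical orbits, although the set of critical values is unbounded.

Our second theorem decides the positive-area question for every holonomic function. A *sector* is an open sector with vertex $0$. We say that $f$ has *polynomial growth* on a set if, for some $L$, we have $|f(z)|\le|z|^L$ for all large $z$ in that set.

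**Theorem B.** *Let $f$ be a holonomic transcendental entire function. Then $A(f)\subset J(f)$, and the following hold.*

*(a) If $f$ has polynomial growth in some sector, then $A(f)$ has zero area.*

*(b) Otherwise there are $\eta,K>0$ such that*
$$\operatorname{area}\{z\in X:|z|<r\}=O(r^{2-\eta}),\qquad \operatorname{area}\{z\in X:|f(z)|\ge|z|^K\}<\infty .$$

*(c) If $f$ has polynomial growth on no path to $\infty$, then $\operatorname{area}\{z\in X:|z|\ge r\}=O(\exp(-r^\varepsilon))$ for some $\varepsilon>0$. Moreover $A_{R_0}(f)$, $A(f)$, $I(f)$, $J(f)\cap I(f)$ and $J(f)$ are spiders' webs.*

**Corollary C.** *Let $f=\sum_{j=1}^lQ_je^{P_j}$ be transcendental, where $P_j$ and $Q_j\not\equiv0$ are polynomials and $P_i-P_j$ is non-constant for $i\ne j$. Put $u=\max_j\operatorname{Re}P_j$. Then $J(f)\cap A(f)$ has positive area if and only if $u$ is unbounded above in every sector. If $u(z)\to\infty$ as $z\to\infty$, then the conclusions of Theorem B(c) hold.*

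The corollary removes the restriction $d\ge3$ from [Wo, Theorem 1.1]. Theorem B(b) shows that $X$ has finite area whenever $\{|f(z)|<\exp|z|^\alpha\}$ does for some $\alpha>0$. This is the property that Wolff's hypotheses, including those for her boundary cases, are designed to ensure.

The corollary also gives $\operatorname{area}X<\infty$ for $e^{z^2}+\cos z$, which satisfies neither the indicator condition of [BCh] nor the derivative condition of [B]. By the $\cos\pi\rho$ theorem, Theorem B(c) applies to every holonomic transcendental entire function of order less than $1/2$, in contrast with the examples of [BCu].

Pulling back area without distortion estimates is an idea from [B]. The density argument in logarithmic coordinates follows [M] and [EL]. The disjointness of pullbacks in Section 6 is the familiar first-entry argument of one-dimensional dynamics.

**Notation.** We write $z_k=f^k(z)$, $D(a,r)$ for an open disc, and $\mathbb D=D(0,1)$. Positive constants $c,C$ may depend on $f$ and change from line to line.

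## 2. Holonomic functions

In Sections 2–4, $f$ is a holonomic transcendental entire function.

### Growth

By Wiman–Valiron theory [V, Chapter IV], $\log M(r)\sim ar^\rho$ for some $a,\rho>0$. By [BK, Theorem 4.5], an entire function has no multiply connected Fatou component if $\log M(2r)/\log M(r)$ eventually lies in a compact subset of $(1,\infty)$. So all Fatou components of $f$ are simply connected.

**Lemma 1.** *(i) Let $\alpha>0$. If $r_0$ is large enough and $r_{k+1}\ge\exp(r_k^\alpha)$ for all $k$, then $r_k\ge M^k(R_0)$ for all $k$.*

*(ii) If $z\in A(f)$, then $\log|z_{k+1}|/\log|z_k|\to\infty$.*

*Proof.* (i) Take $L\ge1$ with $L\alpha>\rho$. For a large $R\ge R_0$ we have $\exp(y^{L\alpha})\ge M(y)^L$ for $y\ge R$. Hence $r_0\ge R^L$ implies $r_k\ge M^k(R)^L$.

(ii) Let $K>1$ and $\phi(r)=r^K$. Choose $r_*\ge\max(|z|,R_0,2)$ such that $\phi\circ M\le M\circ\phi$ and $\phi\circ\phi\le M$ on $[r_*,\infty)$. Suppose that $|z_{k+1}|\le\phi(|z_k|)$ infinitely often. Bound $2l$ of these steps by $\phi$ and all other steps by $M$. For large $k$ this gives
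$$|z_k|\le M^{k-2l}(\phi^{2l}(r_*))\le M^{k-l}(r_*).$$
As $l$ is arbitrary, $z\notin A(f)$. ∎

### Asymptotics

Since $f'$ is also holonomic, $f$ satisfies an equation
$$y^{(m+1)}=\sum_{j=1}^m p_j(z)y^{(j)}\tag{1}$$
with rational $p_j$. Constants also solve (1). Put $\mathbf f=(f,f',\dots,f^{(m)})^T$, and use the maximum norm.

We use the Hukuhara–Turrittin theorem [Wa, Theorem 19.1] in the following form. There are $p\in\mathbb N$ and finitely many narrow sectors $S$ covering $\mathbb C\setminus\{0\}$ such that, for large $z\in S$, the companion system of (1) has a fundamental matrix
$$H(z)\operatorname{diag}\big(e^{q_0(z)},\dots,e^{q_m(z)}\big).$$
Here the $q_j$ are polynomials in $z^{1/p}$ without constant term, and $\|H\|,\|H^{-1}\|\le|z|^C$. (The usual factor $z^\Lambda$ has been absorbed into $H$.)

Choose closed subsectors $S'$ of the sectors $S$ that still cover the plane. For large $z\in S'$, a disc of radius $o(|z|)$ about $z$ lies in $S$. We put
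$$\eta=1/(4p).$$

In $S$, let $(c_j)$ be the coordinates of $\mathbf f$ with respect to the fundamental matrix. Call $q_j$ *active* if $c_j\neq0$, and let $u_S$ be the maximum of $\operatorname{Re}q_j$ over the active $q_j$. Then
$$\log\|\mathbf f(z)\|=u_S(z)+O(\log|z|)\qquad(z\in S).\tag{2}$$

Put $t_z=|z|^{-\kappa}$ and $D_z=D(z,t_z)$. We fix $\kappa>0$ so large that, for large $z\in S'$ and $w\in D(z,4t_z)$,
$$|p_j(w)|\,t_z^{m+1-j}\le1\quad\text{and}\quad|q_j(w)-q_j(z)|\le1\quad\text{for all }j.$$
Define
$$\Omega(z)=\max_{1\le j\le m}t_z^j|f^{(j)}(z)|,\qquad g_z(\xi)=\frac{f(z+t_z\xi)-f(z)}{\Omega(z)}.$$
By uniqueness for (1), $\Omega(z)>0$ for large $z$. Moreover, there is $N$ such that
$$\|\mathbf f(z)\|\le|z|^N(1+\Omega(z))\quad\text{for large }z.\tag{3}$$

To prove (3), let $(c_j^0)$ be the coordinates of the constant solution $\mathbf e=(1,0,\dots,0)^T$. If $c_j^0\ne0$, then $|e^{q_j}|\le C\|H^{-1}\|$. If $c^0_j=0$, then $c_je^{q_j(z)}$ is the $j$th entry of $H(z)^{-1}(\mathbf f(z)-f(z)\mathbf e)$, so its modulus is at most $|z|^C\Omega(z)$. These two bounds give (3).

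**Lemma 2.** *There are $C>0$, $\nu\in\mathbb N$ and $\gamma\in(0,1)$ such that, for all large $z$, the function $g=g_z$ has the following properties.*

*(i) $|g|\le C$ on $\mathbb D$.*

*(ii) For $w\in\mathbb C$ and $0<s<1$, the set $\{\xi\in\mathbb D:|g(\xi)-w|<s\}$ is covered by $\nu$ discs of radius $Cs^{1/\nu}$.*

*(iii) $\operatorname{area}(\mathbb D\cap g^{-1}(Y))\le C(\operatorname{area}Y)^\gamma$ for measurable $Y$.*

*(iv) $g(D(0,s))\supset D(0,s^\nu/C)$ for $0<s\le1$.*

*Proof.* We have $g(0)=0$, $\max_{1\le j\le m}|g^{(j)}(0)|=1$, and $|g^{(m+1)}|\le\sum_{j=1}^m|g^{(j)}|$ in $D(0,4)$. Gronwall's inequality gives $|g|\le C_0$ there, proving (i).

The functions $g'$ and $g-w$ with $|w|\le C_0+1$ therefore form a locally bounded family in $D(0,4)$, and $0$ is not a limit function. By Hurwitz's theorem there are $\nu$ and $c$ such that each member $\varphi$ has at most $\nu$ zeros $\xi_i$ in $D(0,2)$, and $|\varphi(\xi)|\ge c\prod|\xi-\xi_i|$ on $\mathbb D$. This proves (ii). It also shows that $\{\xi\in\mathbb D:|g'|<s\}$ has area at most $Cs^{2/\nu}$.

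As $g$ is at most $\nu$-to-one on $\mathbb D$, a change of variables gives
$$\operatorname{area}(\mathbb D\cap g^{-1}(Y))\le Cs^{2/\nu}+\nu s^{-2}\operatorname{area}Y.$$
For (iii) we may assume $0<\operatorname{area}Y<1$. Take $s=(\operatorname{area}Y)^{1/4}$ and $\gamma=1/(2\nu)$.

Finally, by (ii) with $w=0$, there is a circle $|\xi|=s'<s$ on which $|g|\ge s^\nu/C$, after enlarging $C$. Since $g(0)=0$, Rouché's theorem gives (iv). ∎

**Lemma 3.** *There is a measurable set $E$, containing a large disc about $0$ and satisfying $\operatorname{area}(E\cap D(0,r))=O(r^{2-\eta})$, with the following property. For each $z\in S'\setminus E$ there is an active $q$ such that*
$$\big|\log|f(w)|-\operatorname{Re}q(w)\big|\le C\log|z|\qquad\text{for }w\in D(z,|z|^{1-2\eta}).\tag{4}$$
*If $f$ has polynomial growth in no sector, then $|f(z)|\ge\exp(|z|^\eta)$ for $z\notin E$.*

*Proof.* Consider the non-zero functions among the $q_j$ and $q_i-q_j$, for all $S$. Let $\Theta$ be a finite non-empty set containing every direction in $\overline S$ along which one of their leading terms is purely imaginary.

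Let $q$ be one of these functions. It has degree $d\ge4\eta$ in $z$. If $w\in S$ is large and $\operatorname{dist}(\arg w,\Theta)\ge\frac12|w|^{-\eta}$, then the real part of the leading term of $q(w)$ has modulus at least $c|w|^{d-\eta}$. The other terms are $O(|w|^{d-4\eta})$. Hence
$$|\operatorname{Re}q(w)|\ge|w|^{2\eta},\tag{5}$$
and the sign of $\operatorname{Re}q(w)$ is determined by the leading term.

Let $E^0=\{z:\operatorname{dist}(\arg z,\Theta)<|z|^{-\eta}\}$. Take a large $a\in S'\setminus E^0$, and put $r=|a|$ and $s=r^{1-\eta}/20$. By (5), a single active $q$ satisfies $u_S=\operatorname{Re}q$ throughout $D(a,5s)$. Put $\varphi=fe^{-q}$. By (2), $|\varphi|<r^C$ on this disc. By (2) and Cauchy's estimates, $|\varphi|\ge r^{-C}$ at some point of $D_a$. Jensen's formula, centred at that point, shows that $f$ has $O(\log r)$ zeros in $D(a,2s)$.

Let $E^1$ be the set of $z$ for which $D(z,2|z|^{1-2\eta})$ contains a zero of $f$. Then $E^1\cap D(a,s)$ has area $O(r^{2-4\eta}\log r)$. The set $\{r\le|z|\le2r\}\setminus E^0$ is covered by $O(r^{2\eta})$ discs of this kind. So the union $E$ of $E^0$, $E^1$ and a large disc satisfies the area bound.

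For $z\notin E$ take $a=z$. The function $C\log r-\log|\varphi|$ is positive and harmonic in $D(z,2r^{1-2\eta})$, and is $O(\log r)$ at a point of $D_z$. Harnack's inequality gives (4).

Suppose that $u_S(z)<|z|^{2\eta}$. By (5), the leading term of every non-zero active $q_j$ has negative real part on the ray through $z$, and hence in a sector around it. By (2), $f$ has polynomial growth in a sector. If this is excluded, then $\operatorname{Re}q(z)=u_S(z)\ge|z|^{2\eta}$, and the last assertion follows from (4). ∎

## 3. Pulling back small sets

Put $\delta=\eta/2$. For measurable $Y$ define
$$\|Y\|=\sup_{r\ge1}r^{\delta-2}\operatorname{area}(Y\cap D(0,r)).$$
Note that $\|Y\|\le\operatorname{area}Y$.

If $z$ is large and $\Omega(z)\ge1$, then $f(D_z)\subset D(0,C|z|^N\Omega(z))$, by (3) and Lemma 2(i). So Lemma 2(iii) gives
$$\operatorname{area}(D_z\cap f^{-1}(Y))\le C\big(\|Y\|\,|z|^{2N}\Omega(z)^{-\delta}\big)^\gamma\operatorname{area}D_z.\tag{6}$$
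We sum such estimates using Vitali's covering lemma: any set $Z\subset\{|z|\ge1\}$ is covered by discs $D_z$, $z\in Z$, for which the discs $D(z,t_z/5)$ are disjoint.

**Proposition 4.** *Let $K$ and $R$ be sufficiently large, and put*
$$G=\{z:|z|\ge R,\ |f(z)|\ge|z|^K\}.$$
*For any measurable $Y$ with $\operatorname{area}(Y\cap D(0,r))=O(r^{2-\eta})$, the sets*
$$Y_k=\{z:z_0,\dots,z_{k-1}\in G,\ z_k\in Y\}$$
*satisfy $\sum_{k\ge1}\operatorname{area}Y_k<\infty$.*

*Proof.* Take $K$ with $K\gamma\ge2$ and $\gamma(\delta(K-N-1)-2N)\ge3$. By (3), $\Omega(z)\ge|z|^{K-N-1}$ on $G$. Write $TZ=G\cap f^{-1}(Z)$. Summing (6) over a Vitali cover of $G$ gives, for large $R$ and all measurable $Z$,
$$\|TZ\|\le\operatorname{area}TZ\le C\|Z\|^\gamma\int_{|z|\ge R-1}\frac{dx\,dy}{|z|^3}\le\|Z\|^\gamma .$$
Now $Y_k\subset T^k\big(Y\setminus D(0,R^{K^k})\big)$. Also, there is $C_Y\ge1$ such that $\|Y\setminus D(0,s)\|\le C_Ys^{-\delta}$ for $s\ge1$. Therefore
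$$\operatorname{area}Y_k\le\big(C_YR^{-\delta K^k}\big)^{\gamma^k}\le C_YR^{-\delta2^k},$$
which is summable. ∎

## 4. Proofs of Theorem B and Corollary C

### The inclusion $A(f)\subset J(f)$

Suppose that $z\in A(f)\cap F(f)$, and let $V\subset F(f)$ be a closed disc centred at $z$. On a compact subset of a simply connected escaping Fatou component, the functions $(f^k)'/f^k$ are uniformly bounded for large $k$ [S, Lemma 3.2]. Hence
$$\sup_V|f^k|\le C|z_k|\quad\text{for large }k.\tag{7}$$

Let $d_k>0$ be maximal with $D(z_k,d_k)\subset f^k(V)$, and put $s_k=\min(1,d_k)$. By Lemma 2(iv), (3) and Lemma 1(ii), for large $k$,
$$d_{k+1}\ge s_k^\nu\,\Omega(z_k)/C\ge s_k^\nu|z_{k+1}|^{1-\eta/2}.$$
In particular $s_{k+1}\ge s_k^\nu$, so $\log(1/s_k)=O(\nu^k)$. By Lemma 1(ii) this is $o(\log|z_k|)$. Substituting back, we get $d_k\ge2|z_k|^{1-\eta}$ for large $k$.

Let $z_k\in S'$, and take an active $q$ with $\operatorname{Re}q(z_k)=u_S(z_k)$. By (2),
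$$\operatorname{Re}q(z_k)\ge\log|z_{k+1}|-C\log|z_k|>0.$$
So $q\ne0$ and $|q'(z_k)|\ge c|z_k|^{4\eta-1}$. Also $q'(w)=(1+o(1))q'(z_k)$ for $|w-z_k|\le|z_k|^{1-\eta}$. Hence some such $w$ has $\operatorname{Re}q(w)\ge\operatorname{Re}q(z_k)+c|z_k|^{3\eta}$. Since $D(w,1)\subset f^k(V)$, Cauchy's estimates and (2) give
$$\sup_V|f^{k+1}|\ge\|\mathbf f(w)\|/m!\ge|z_{k+1}|\exp\big(c|z_k|^{3\eta}-C\log|z_k|\big).$$
This contradicts (7).

### Part (a)

Let $f$ have polynomial growth in a sector $\Sigma$. Take $E$ from Lemma 3 and $G$ from Proposition 4. We choose $K$ and $R$ so large that $G\cap\Sigma=\emptyset$ and $K$ exceeds the constant in (4). Put
$$Z=\{z:z_k\in G\setminus E\text{ for all }k\ge0\}.$$
By Lemma 1(ii), every orbit in $A(f)$ eventually stays in $G$. By Proposition 4 and the Borel–Cantelli lemma, the points whose orbits stay in $G$ and visit $E$ infinitely often form a null set. Preimages of null sets are null, so it suffices to show that $Z$ is null.

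Let $z\in G\setminus E$ and $r=|z|$. By the choice of $K$, the function $q$ in (4) is non-zero, so $|q'(z)|\ge cr^{4\eta-1}$. On $D(z,\frac12r^{1-2\eta})$, (4) and the gradient estimate for harmonic functions give
$$(\log f)'=q'+O(r^{2\eta-1}\log r)=(1+o(1))q'(z).$$
For large $R$, each branch of $\log f$ is therefore univalent on this disc. By Koebe's theorem, its image contains the disc of radius $20$ about its value at $z$.

Now let $z\in Z$, and choose $\lambda_k$ with $e^{\lambda_k}=z_k$. We obtain univalent maps $\Phi_k:D(\lambda_{k+1},20)\to D(\lambda_k,1)$ with $\Phi_k(\lambda_{k+1})=\lambda_k$ and $f\circ\exp\circ\,\Phi_k=\exp$. The map
$$\psi_k=\exp\circ\,\Phi_0\circ\dots\circ\Phi_{k-1}$$
is univalent on $D(\lambda_k,20)$, with $\psi_k(\lambda_k)=z$ and $f^k\circ\psi_k=\exp$. By Schwarz's lemma, $\psi_k'(\lambda_k)\to0$.

The disc $D(\lambda_k,10)$ contains a disc, of radius independent of $k$, that $\exp$ maps into $\Sigma$. The $\psi_k$-image of this smaller disc misses $Z$. By Koebe's distortion theorem, $z$ is not a density point of $Z$. Hence $Z$ is null.

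### Part (b)

Fix $G$ as in Proposition 4. Let $Y$ be the union of $E$ and a sufficiently large disc about $0$. By Lemma 3, $\mathbb C\setminus Y\subset G$. By Lemmas 3 and 1(i), every orbit that avoids $Y$ lies in $A(f)$. Thus $X\subset Y\cup\bigcup_{k\ge1}Y_k$, and Proposition 4 gives $\operatorname{area}(X\cap D(0,r))=O(r^{2-\eta})$.

We may therefore apply Proposition 4 to $X$ itself. The term $k=1$ shows that $G\cap f^{-1}(X)=G\cap X$ has finite area.

### Part (c)

In the variable $w=z^{1/p}$, the function $u_S$ is the maximum of finitely many real polynomials. Consider its minimum over the arc $|w|=r$ corresponding to $S'$. This is a semialgebraic function of $r$, and it is attained along a semialgebraic curve, which is continuous for large $r$. A semialgebraic function of $r$ is eventually zero or asymptotic to a constant multiple of a power of $r$. (For these standard facts see [BCR, Chapter 2].)

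If the minimum were bounded above, then by (2) $f$ would have polynomial growth on the curve. So it grows like a positive power of $r$. Hence, for some $\alpha>0$,
$$\|\mathbf f(z)\|\ge\exp(|z|^\alpha)\quad\text{for all large }z.\tag{8}$$
The rest of the proof uses only (8).

By Cauchy's estimates, (8) excludes polynomial growth in a sector, so $\|X\|<\infty$ by (b). By (3), $\Omega(z)\ge\exp(|z|^\alpha/2)$ for large $z$. Then (6), with $Y=X$, gives
$$\operatorname{area}(X\cap D_z)\le\exp(-c|z|^\alpha)\operatorname{area}D_z.$$
Summing over a Vitali cover proves the area estimate.

Next, cover $\{r\le|z|\le2r\}$ by $O(r^{2+2\kappa})$ discs $D_z$ centred in it. Apply Lemma 2(ii) in each, with $w=-f(z)/\Omega(z)$ and $s=\exp(-r^\alpha/4)$. The part of the annulus where $|f|<\exp(r^\alpha/4)$ is then covered by discs whose diameters have sum $o(1)$. So for large $r$ we have $|f|\ge\exp(r^\alpha/4)$ on some circle about $0$ with radius in $[r,2r]$.

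Take $r_0$ large and $r_{k+1}=\exp(r_k^{\alpha/2})$. Let $U_k$ be the disc bounded by such a circle for $r=r_k$. By Lemma 1(i), $U_k\supset D(0,M^k(R_0))$. The disc $U_{k+1}$ misses $f(\partial U_k)$ and contains $f(0)$, so it lies in a bounded component of $\mathbb C\setminus f(\partial U_k)$.

By [RS, Theorem 8.1], these two properties imply that $A_{R_0}(f)$ is a spider's web. Then so are $A(f)$ and $I(f)$ [RS, Theorem 1.4]. Since there are no multiply connected Fatou components, so are $J(f)\cap I(f)$ and $J(f)$ [RS, Theorem 1.5(a)]. ∎

### Proof of Corollary C

The function $f$ is holonomic. The functions $Q_je^{P_j}$ are linearly independent, so their Wronskian matrix is $\Pi(z)\operatorname{diag}(e^{P_j})$, where $\Pi$ is a polynomial matrix with $\det\Pi\not\equiv0$. Hence, using (1) for any higher derivatives,
$$e^{u(z)}\le|z|^C\max_{i<l}|f^{(i)}(z)|\le|z|^{C'}\|\mathbf f(z)\|$$
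for large $z$. A reverse estimate of the same kind is clear. So $\log\|\mathbf f\|=u+O(\log|z|)$.

If $u$ is bounded above in a sector, then $f$ has polynomial growth there. Conversely, polynomial growth in a sector gives $u\le C\log|z|$ in a subsector, by Cauchy's estimates. Pass to a closed subsector on which the leading terms of the non-constant $P_j$ have non-zero real parts. These real parts must be negative, so $u$ is bounded above there. The first assertion now follows from Theorem B(a) and (b).

If $u\to\infty$, then the semialgebraic function $\min_{|z|=r}u$ grows like a positive power of $r$. So (8) holds. ∎

## 5. The family $\mathcal E_n$ and Theorem A(a)

From now on $f\in\mathcal E_n$ with $n\ge3$. Put
$$h=\cos(\pi/n),\qquad\sigma=\sin(\pi/n),\qquad\tau(r)=\operatorname{area}(X\setminus D(0,r)).$$
Since $\max_j\operatorname{Re}(\omega^jz)\ge h|z|$, Corollary C applies and (8) holds. Thus $A(f)\subset J(f)$ and $\tau(r)=O(\exp(-r^\varepsilon))$.

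Let $L_j$ be the ray $\arg z=(2j+1)\pi/n$. At distance greater than a suitable constant from these rays, one term of $f$ exceeds in modulus twice the sum of the moduli of the others (compare [S, Lemma 4.1]). There we have $|f|,|f'|\ge ce^{h|z|}$.

Near $L_j$, write $z=e^{(2j+1)\pi i/n}w$. The two largest terms have exponents $(h\pm i\sigma)w$. As $\operatorname{Re}w\to\infty$ with $\operatorname{Im}w$ bounded, we therefore have
$$f=e^{hw}\big(\alpha_j\sin(\sigma w+\beta_j)+o(1)\big),\qquad
\frac{df}{dw}=e^{hw}\big(\alpha_j\sin(\sigma w+\beta_j+\pi/n)+o(1)\big),$$
with constants $\alpha_j\ne0$ and $\beta_j$. By Hurwitz's theorem, the following hold for a sufficiently small $b>0$.

**(P1)** The large zeros of $f$ are simple. They form $n$ sequences, one along each $L_j$, each asymptotic to an arithmetic progression with step length $\pi/\sigma$. The discs $D(\zeta,2b)$ about the distinct zeros $\zeta$ are disjoint. For large $\zeta$, $f$ is univalent on $\Delta_\zeta=D(\zeta,b)$, with $|f'|\asymp e^{h|\zeta|}$ there.

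**(P2)** Outside the union of all the discs $\Delta_\zeta$ we have $|f(z)|\ge ce^{h|z|}$.

**(P3)** The large critical points $v$ are simple and form $n$ sequences of the same kind, with $|f(v)|\asymp e^{h|v|}$. Along each sequence, the ratio of consecutive critical values tends to $-e^{\pi h/\sigma}$.

*Proof of Theorem A(a).* By (P2), the part of $X\cap\{r\le|z|<r+1\}$ outside the discs $\Delta_\zeta$ is mapped into $X\setminus D(0,ce^{hr})$. Since $\Omega(z)\ge1$ for large $z$, Lemma 2(iii) and a Vitali cover show that this part has area at most
$$Cr^2\tau(ce^{hr})^\gamma=O(e^{-3hr}).$$

By (P1) and the invariance of $X$,
$$\operatorname{area}(X\cap\Delta_\zeta)\asymp e^{-2h|\zeta|}\operatorname{area}(X\cap f(\Delta_\zeta)).$$
By Koebe's theorem $f(\Delta_\zeta)\supset D(0,ce^{h|\zeta|})$, so the last area tends to $\operatorname{area}X<\infty$. If $\operatorname{area}X>0$, summing along the progressions gives $\tau(r)\asymp e^{-2hr}$. ∎

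## 6. Unbounded orbits

An orbit in $X$ may pass very close to many critical points, so univalent pullbacks are not available. We shall pull back a disc at distance $R$ from the origin with degree at most $R^{0.9}$. This suffices because the density of $X$ in that disc is exponentially small in $R$.

**Lemma 5.** *Let $B$ be a Blaschke product of degree $d$ with $B(0)=0$. If $\operatorname{area}Y\le\varepsilon<1/2$, then*
$$\operatorname{area}\{\xi:|\xi|<1/4,\ B(\xi)\in Y\}\le\frac{Cd}{\log(1/\varepsilon)},$$
*where $C$ is an absolute constant.*

*Proof.* A Blaschke factor with zero $a$ has modulus at least $|\xi-a|/2$. So the mean of $\log|B|$ over $D(0,1/4)$ is at least $-Cd$. Since $B(0)=0$, there is $\xi_1\in D(0,1/4)$ with $|B'(\xi_1)|\ge e^{-Cd}$.

The disc $D'=D(\xi_1,1/2)$ contains $D(0,1/4)$, and $|B'|<3$ on $D'$ by the Schwarz–Pick lemma. Subharmonicity of $\log|B'|$ gives
$$\int_{D'}\log(3/|B'|)\le Cd.$$
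So the part of $D'$ where $|B'|<\varepsilon^{1/4}$ has area at most $Cd/\log(1/\varepsilon)$. By a change of variables, the rest of $D'\cap B^{-1}(Y)$ has area at most $d\varepsilon^{1/2}$. ∎

**Lemma 6.** *Let $\mathcal N(R)$ be the number of critical points $v$, counted with multiplicity, such that $f(v)$ and $f^2(v)$ lie in $D(0,2R)$. Then*
$$\mathcal N(R)\le(4/\pi+o(1))\log R.$$

*Proof.* By (P3), $|f(v)|<2R$ implies $|v|\le h^{-1}\log R+O(1)$. The number of such critical points is at most
$$\frac n\pi\tan\frac\pi n\cdot\log R+O(1).$$
Since $(\tan x)/x$ is increasing, this proves the lemma for $n\ge4$.

Let $n=3$. By (P2), $|f^2(v)|<2R$ implies that either $|f(v)|\le C\log R$, or $f(v)$ lies in some $\Delta_\zeta$. The first case accounts for $O(\log\log R)$ critical points. In the second case, $f(v)$ is within bounded distance of one of the three rays $L_j$.

No two of these rays are opposite. By (P3), consecutive critical values have asymptotically opposite directions. So, with finitely many exceptions, the second case cannot hold for two consecutive critical points of a sequence. Hence
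$$\mathcal N(R)\le\Big(\frac{3\sqrt3}{2\pi}+o(1)\Big)\log R,$$
and $3\sqrt3/2<4$. ∎

**Proposition 7.** *A point of $X$ with unbounded orbit is not a density point of $X$.*

*Proof.* Let $z\in X$ have unbounded orbit.

*Step 1: choice of times.* By (P2) and Lemma 1(i), an orbit that starts far enough out and never meets a disc $\Delta_\zeta$ is fast escaping. Moreover, the moduli along an orbit that starts far out increase until it first meets such a disc. So the orbit of $z$ meets discs $\Delta_\zeta$ with $|\zeta|$ arbitrarily large.

We can therefore choose $k$ and $\zeta$, with $R=|\zeta|$ arbitrarily large, such that $z_k\in\Delta_\zeta$ and every disc $\Delta_{\zeta'}$ visited before time $k$ has $|\zeta'|<R$.

Put $W_k=D(z_k,b)\subset D(\zeta,2b)$. For $j=k-1,\dots,0$, let $W_j$ be the component of $f^{-1}(W_{j+1})$ containing $z_j$.

*Step 2: the $W_j$ are disjoint.* By (P2), for large $R$,
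$$f^{-1}(D(0,2R))\subset D(0,R/2)\cup\bigcup_{\zeta'}\Delta_{\zeta'}.\tag{9}$$
Suppose that $j<k$ and $W_{j+1}\subset D(0,2R)$. By (9), the connected set $W_j$ lies either in $D(0,R/2+2b)$ or in a single disc $\Delta_{\zeta'}$. In the second case $z_j\in\Delta_{\zeta'}$, so $|\zeta'|<R$. In both cases
$$W_j\subset D(0,2R)\quad\text{and}\quad W_j\cap W_k=\emptyset.$$
By downward induction this holds for all $j<k$.

If $w\in W_i\cap W_j$ with $i<j\le k$, then $f^{k-j}(w)\in W_{k-j+i}\cap W_k$, which is impossible. So $W_0,\dots,W_k$ are pairwise disjoint.

*Step 3: the degree.* Each $W_j$ is bounded. It is also simply connected, being a component of the preimage of a simply connected domain under an entire function. So $f:W_j\to W_{j+1}$ is proper. By the Riemann–Hurwitz formula its degree is $1+N_j\le2^{N_j}$, where $N_j$ counts the critical points in $W_j$ with multiplicity.

By Step 2, $\sum_{j\le k-2}N_j\le\mathcal N(R)$. The critical points $v\in W_{k-1}$ satisfy $|f(v)|=R+O(1)$, so $N_{k-1}=O(1)$ by (P3). Since
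$$(4/\pi)\log2=0.882\ldots<0.9,$$
Lemma 6 shows that $f^k:W_0\to W_k$ has degree $d\le R^{0.9}$ for large $R$.

*Step 4: density.* Let $\psi:\mathbb D\to W_0$ be conformal, with $\psi(0)=z$. Then $B=(f^k\circ\psi-z_k)/b$ is a Blaschke product of degree $d$ with $B(0)=0$. By Theorem A(a), $\operatorname{area}(X\cap W_k)\le Ce^{-2hR}$. Lemma 5 and the invariance of $X$ give
$$\operatorname{area}\{\xi:|\xi|<1/4,\ \psi(\xi)\in X\}\le Cd/R\le CR^{-0.1}.$$
Put $s=|\psi'(0)|/16$. By Koebe's theorems, $\psi(D(0,1/4))\supset D(z,s)$, and $|\psi'|\le Cs$ on $D(0,1/4)$. Hence
$$\operatorname{area}(X\cap D(z,s))\le CR^{-0.1}s^2.\tag{10}$$

The radii $s$ stay bounded as $R\to\infty$. Indeed, fix a periodic point of $f$. For large $R$ its orbit misses $W_k$, so it does not lie in $W_0$, and hence not in $D(z,s)$.

If $z$ were a density point of $X$, then $s^{-2}\operatorname{area}(X\cap D(z,s))$ would have a positive lower bound on every bounded range of $s>0$. This contradicts (10). ∎

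*Proof of Theorem A(b).* By Proposition 7 and Lebesgue's density theorem, almost every point of $X$ has a bounded orbit. The complement of $X$ is $A(f)=J(f)\cap A(f)$. ∎

*Proof of Theorem A(c).* The Fatou set is an open subset of $X$, so each of its points is a density point of $X$. By Proposition 7, each has a bounded orbit. Hence $I(f)\subset J(f)$, and there are no Baker domains.

Let $z\in F(f)$. By normality, the forward images of a small disc $V$ about $z$ lie in one bounded set. Let $U$ be the component of $f^{-1}(D(0,2R))$ containing $0$. For large $R$, $U$ contains this bounded set and at least two zeros of $f$, and $U\subset D(0,R/2+2b)$ by (9).

Thus $f:U\to D(0,2R)$ is polynomial-like of degree at least $2$, and $V$ lies in the interior of its filled Julia set. By the straightening theorem [DH], this map is conjugate near its filled Julia set to a polynomial. Polynomials have no wandering domains [Su], so the component of that interior containing $V$ is eventually periodic. This component lies in $F(f)$, so the Fatou component of $f$ containing $z$ is eventually periodic. ∎

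The last step can also be deduced from the recent theorem that entire functions have no bounded-orbit wandering domains [DPU, PRW, Y].
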